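\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\hn{\hat\nabla}
\def\cN{{\cal N}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\sa{\sqrt{\alpha}}

\begin{document}

\title{Cuscuton as the incompressible limit of healthy Ho\v{r}ava-Lifshitz gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The low energy limit of non-projectable Ho\v{r}ava-Lifshitz gravity was identified with the quadratic cuscuton model in \cite{Afshordi}. That identification leaves out the acceleration term $\alpha a_ia^i$, which the healthy theory requires, and which makes the extra scalar propagate with a speed of order $\alpha^{-1/2}$. We prove that the cuscuton is nevertheless the limit of the healthy theory as $\alpha\to0$, for the full nonlinear equations on closed slices, with no assumption of symmetry or weak fields. For data near the constant mean curvature (CMC) sector, solutions exist for a time independent of $\alpha$, and their spatial metric and extrinsic curvature differ from those of a cuscuton solution by $O(\alpha)$. If no sound waves are present initially, this holds for the whole spacetime metric and over long times. The one condition on the cuscuton solution is that its lapse operator has a positive second eigenvalue, which is automatic if the mean curvature is decreasing. We also show that this threshold is sharp: beyond it, the healthy theory has an instability with a growth rate of order $\alpha^{-1/2}$.
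\end{abstract}

\maketitle

\section{Introduction}

A theory of gravity with a preferred time can be better behaved at short distances than general relativity, because it can contain higher spatial derivatives without higher time derivatives \cite{Horava}. The price is a scalar mode attached to the preferred foliation, whose fate at long distances decides whether the proposal is viable. Afshordi \cite{Afshordi} gave an early answer. If the only low energy correction to Einstein gravity is the term $(1-\lambda)K^2$, then with suitable boundary conditions the theory is the quadratic cuscuton model \cite{ACG}. Its slices have constant mean curvature (CMC), and its scalar is non-dynamical order by order in perturbation theory. The constraint structure and the limits of this equivalence were clarified in \cite{BR,DJ,Bhatt,GG}. Most recently, Jacobson and Pulakkat \cite{JP} discussed the initial value problem, and showed that giving up the CMC condition lets in the pathological mode of \cite{BPS1}.

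However, the symmetries allow a further term, $\alpha a_ia^i$, where $a_i$ is the acceleration of the preferred observers, and the healthy theory has $\alpha>0$ \cite{BPS2}. The scalar then propagates and the equivalence is lost. Observations require $\alpha\lesssim10^{-7}$ unless $\lambda-1$ is also tiny \cite{GSS}, so it is common to set $\alpha=0$. This is a singular limit: the speed of the scalar diverges, which has been read as a sign of strong coupling \cite{FHB}. Nonzero $\alpha$ has been studied perturbatively, e.g.\ in cosmology \cite{KUY} and for slowly moving black holes \cite{KS}, where the $\alpha=0$ configurations are recovered. We know of no earlier result showing that general nonlinear solutions survive the limit.

Here we prove that they converge to cuscuton solutions, and find the threshold at which this fails. The limit resembles the incompressible limit of a fluid, and we borrow three ideas from that subject: energy estimates uniform in the sound speed \cite{KM}, preparation of the initial data \cite{BK}, and norms built from the acoustic operator \cite{MS}.

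\section{Cuscuton and healthy Ho\v{r}ava-Lifshitz gravities}

Let the slices be copies of a closed connected 3-manifold $\Sigma$. With the graviton speed set to that of light, the general two-derivative action is
\beq
S_{HL}=\frac{M_p^2}{2}\int dt\,d^3x\,N\sqrt g\left[K_{ij}K^{ij}-\lambda K^2+R+\alpha a_ia^i+\Pi^2-|D\Phi|^2-2U(\Phi)\right].
\eeq
Matter is a scalar $\Phi$ with normal derivative $\Pi$ and any smooth potential $U$; constant $\Phi$ and $U=\Lambda$ give the vacuum theory. We fix $\lambda>1$, take $0\le\alpha\le1$, and write
\beq
\kappa=\frac{3\lambda-1}{2},\quad b=1-\frac\alpha2,\quad c=\frac{\lambda-1}{\kappa},\quad u=\ln N,\quad a_i=\partial_iu,\quad v=\partial_tu .
\eeq
The squared speed of the extra scalar is $c_s^2=bc/\alpha$. A fixed metric $\hat g$ of unit volume defines a connection $\hn$, a measure $d\hat\mu$ and Sobolev norms $\|\cdot\|_r$. We set the shift to zero, and fix the time parametrization by $\int N\,d\hat\mu=1$.

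With $A_{ij}$ the trace-free (TF) part of $K_{ij}$, the evolution equations are
\begin{align}
\partial_tg_{ij}&=2NK_{ij},\qquad \partial_t\Phi=N\Pi,\qquad \partial_t\Pi=D^i(ND_i\Phi)-NK\Pi-NU',\label{ev1}\\
\partial_tA^i{}_j&=-NKA^i{}_j+\left[D^iD_jN-N\left(R^i{}_j+\alpha a^ia_j-D^i\Phi D_j\Phi\right)\right]^{TF},\label{ev2}\\
\kappa\,\partial_tK&=b\Delta N-WN,\qquad W\equiv|A|^2+\Pi^2+\tfrac\kappa3K^2-U,\label{ray}
\end{align}
and the constraints are
\begin{align}
R-|A|^2+\tfrac{2\kappa}{3}K^2-\Pi^2-|D\Phi|^2-2U&=\alpha\left(2D_ia^i+a_ia^i\right),\label{ham}\\
D^jK_{ij}-\lambda D_iK&=\Pi D_i\Phi .\label{mom}
\end{align}
We abbreviate $w=(g_{ij},\Phi,K_{ij},\Pi)$.

One more equation follows by varying the foliation, $t\to t+\chi$, at fixed spacetime metric. Only $-(\lambda-1)K^2+\alpha a_ia^i$ depends on the foliation, and
\beq
\delta n_i=-N\partial_i\chi,\qquad \delta K=\nabla_\mu\delta n^\mu,\qquad \delta(a_ia^i)=-2N^{-1}a^i\partial_t(N\partial_i\chi).
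\eeq
Hence $\partial_i[\alpha N\partial_t(\sqrt g\,a^i)-(\lambda-1)\sqrt gN^2D^iK]=0$. Define
\beq
Pf=-\partial_i(\sqrt gN^2D^if),\qquad Qf=-\partial_i(\sqrt gND^if),\qquad \cS=(N\sqrt g)^{-1}P .
\eeq
Both $P$ and $Q$ map functions modulo constants isomorphically onto densities with zero integral. The foliation equation becomes
\beq
(\lambda-1)PK=\alpha(Qv-j),\qquad j=\partial_i(\sqrt gN^2J^i),\qquad J^i=Ka^i-2K^{ij}a_j .\label{kh}
\eeq
For $\alpha>0$, initial data are pairs $(w,N)$ obeying the constraints, and $v$ is then fixed by Eq.~(\ref{kh}) and $\int Nv\,d\hat\mu=0$. Finally, we split Eq.~(\ref{ray}) into its mean and its fluctuation:
\beq
\kappa\,\partial_tK=b\Delta N-WN\equiv\theta(t)+\sa\,p,\qquad\int p\,d\hat\mu=0.\label{pdef}
\eeq

For $\alpha=0$, Eq.~(\ref{kh}) forces $K=K(t)$, so the lapse obeys $\Delta N-WN=\theta$, and we set $p=0$. Where $\theta\ne0$, the field $\varphi=K$ is the cuscuton of \cite{Afshordi}, with Lagrangian $(\lambda-1)M_p^2[{\rm sgn}(\theta)\sqrt{-(\partial\varphi)^2}+\varphi^2/2]$. We call $\alpha=0$ solutions cuscuton solutions. On them,
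\beq
(-\Delta+W)(Nf)=(\cS-\theta)f .\label{conj}
\eeq
The operator $\cS$ is self-adjoint in $L^2(N\sqrt g\,d^3x)$, with eigenvalues $0=\sigma_0<\sigma_1\le\sigma_2\le\dots$. By Eq.~(\ref{conj}) and the min-max principle, $\sigma_1>\theta$ holds exactly when the second eigenvalue of the lapse operator $-\Delta+W$ is positive.

Now fix smooth cuscuton data $(w^0,N^0)$, i.e.\ a solution of the $\alpha=0$ constraints with constant $K$ and a positive lapse obeying $\Delta N-WN=\theta\neq0$. We call a family of smooth data for $\alpha>0$ {\it admissible} if, in every Sobolev norm,
\beq
w-w^0=O(\alpha),\qquad N-N^0=O(\sa).
\eeq
We call it {\it quiet} if moreover $N-N^0$ and $v-v^0$ are $O(\alpha)$, where $v^0$ belongs to the cuscuton solution. We measure sizes and differences by
\begin{align}
\cN_s&=\|(g,\Phi,u)\|_s+\|(K_{ij},\Pi,v)\|_{s-1}+\|p\|_{s-2},\\
\cD&=\|(g-g^0,\Phi-\Phi^0)\|_1+\|(K_{ij}-K^0_{ij},\Pi-\Pi^0)\|_0 .
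\end{align}
For admissible data each $\cN_s(0)$ is bounded as $\alpha\to0$, by Eqs.~(\ref{kh}) and (\ref{pdef}). Our results are as follows.

\medskip
{\bf (A)} {\it Suppose $\sigma_1>\theta$. Then the cuscuton data have a unique smooth local solution. For every admissible family there are $T,\alpha_0>0$ such that, for all $0<\alpha\le\alpha_0$, the Ho\v{r}ava-Lifshitz solution exists on $[0,T]$, with each $\cN_s$ bounded independently of $\alpha$. As $\alpha\to0$, $(w,N)$ converges to the cuscuton solution in $C^\infty(\Sigma)$, uniformly in $t$, and}
\beq
\cD\le C\alpha,\qquad \|DK\|_s\le C_s\alpha,\qquad \|N-N^0\|_2\le C\sa .\label{rates}
\eeq

{\bf (B)} {\it If the family is quiet, $T$ can be any time such that the cuscuton solution is smooth and has $\sigma_1>\theta$ on $[0,T]$. In this case $\|N-N^0\|_2\le C\alpha$ as well.}

\medskip
{\bf (C)} {\it Suppose $\theta>\sigma_1$, and $\theta$ is not an eigenvalue of $\cS$. Then (A) fails for some admissible family: for every $M$ there is a $\tau$ such that, for all small $\alpha$, no solution with these data has $\cN_6\le M$ throughout $[0,\tau\sa]$.}
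\medskip

None of these statements is empty. In Sec.~\ref{sec:conv} we construct admissible families for all the data in (A) and (C), and quiet families whenever $g^0$ has no conformal Killing field.

\section{CMC gauge and sound waves}\label{sec:sound}

We first bound the departure from CMC slicing, for a given smooth solution with $\alpha>0$ and a positive gap
\beq
\gamma\equiv b\sigma_1-\theta .
\eeq
Let $s\ge6$, and define the lower order norm $\ell_s=\|(g,\Phi,u)\|_{s-1}+\|(K_{ij},\Pi)\|_{s-2}$. Constants may depend on $s$, $\lambda$, $U$ and positive lower bounds for $g$ and $\gamma$, but never on $\alpha$. We write $X\lesssim Y$ for $X\le C(\cN_{s-1})Y$, and use dots for time derivatives.

Besides the usual Sobolev product and commutator inequalities, we use elliptic regularity in the following form. On functions modulo constants, $P$ and $Q$ are isomorphisms $H^r\to H^{r-2}$ for $1\le r\le s$, and so is $b\cS-\theta$ for $2\le r\le s$. These maps and their inverses are bounded by $C(\ell_s)$. Their time derivatives have coefficients built from $\dot g$, $v$ and $\dot\theta$, and so map $H^r\to H^{r-2}$ with norm $\lesssim1$ for $r\le s-1$. In particular, Eq.~(\ref{kh}) gives
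\beq
\|DK\|_{s-2}\le\alpha\,C(\ell_s)(1+\|v\|_{s-1}).\label{DK}
\eeq

Let us differentiate Eq.~(\ref{pdef}) in time. Since $b\Delta(Nv)-WNv=-b\cS v+(\theta+\sa p)v$, we find
\beq
\sa\,\dot p=-(b\cS-\theta)v+F+\sa\,pv-\dot\theta,\qquad F\equiv b\dot\Delta N-\dot WN .\label{pdot}
\eeq
Averaging shows that $|\dot\theta|\lesssim1$. By the evolution equations, $F$ is a smooth function of $(g,\Phi,u)$ with at most two spatial derivatives, and of $(K_{ij},\Pi)$ with at most one. It does not contain $v$. Therefore
\beq
\|F\|_{s-3}\le C(\ell_s),\qquad\|\dot F\|_{s-3}\lesssim1+\cN_s .
\eeq
Define $v_*$ by $(b\cS-\theta)v_*=F$ modulo constants, with $\int Nv_*\,d\hat\mu=0$. This is the value that $v$ takes in the cuscuton theory, and it obeys
\beq
\|v_*\|_{s-1}\le C(\ell_s),\qquad\|\dot v_*\|_{s-1}\lesssim1+\cN_s .
\eeq

The sound waves are described by
\beq
q=v-v_*,\qquad y=c\,Q^{-1}Pp .
\eeq
Differentiating Eq.~(\ref{kh}), and using $P\dot K=\sa\,Pp/\kappa$ and Eq.~(\ref{pdot}), we obtain the exact system (modulo constants)
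\beq
\dot q=\frac{y}{\sa}+G_1,\qquad\dot y=-\frac{\cM q}{\sa}+G_2,\qquad \cM\equiv c\,Q^{-1}P(b\cS-\theta),\label{fast}
\eeq
where
\begin{align}
G_1&=Q^{-1}\left[(\lambda-1)\dot P\,(K/\alpha)-\dot Qv+\partial_tj\right]-\dot v_*,\label{G1}\\
G_2&=c\,Q^{-1}P(pv)+c\,\partial_t(Q^{-1}P)\,p .\label{G2}
\end{align}
These sources are not singular. The term $K/\alpha$ is controlled by Eq.~(\ref{DK}), because $\dot P$ annihilates constants. The term $\partial_tj$ is the divergence of an expression that is linear in $\dot K_{ij}$ and $Dv$, up to lower order terms, and both are $\lesssim1+\cN_s$ in $H^{s-2}$. Thus
\beq
\|G_1\|_{s-1}+\|G_2\|_{s-2}\lesssim1+\cN_s .\label{Gbound}
\eeq

The main point is that $Q\cM$ is symmetric, even though the background is inhomogeneous. Let $\langle\cdot,\cdot\rangle$ pair densities with functions, and let $f_n$ be the components of $f$ in an orthonormal eigenbasis of $\cS$. Then
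\beq
\langle Q\cM f,f\rangle=c\sum_{n\ge1}\sigma_n(b\sigma_n-\theta)f_n^2,\label{form}
\eeq
which is positive definite precisely when $\gamma>0$. We can therefore define the norms
\beq
|f|_r^2=\langle Q\cM^{r-1}f,f\rangle,\qquad1\le r\le s-1 .
\eeq
They are equivalent to the $H^r$ norms modulo constants, with constants $C(\ell_s)$. For $r=1$ this is immediate, for $r=2$ it follows from Eq.~(\ref{form}), and the other cases follow from $|f|_{r+2}=|\cM f|_r$. The same recursion shows that $|\partial_t|f|_r^2|\lesssim|f|_r^2$ for time-independent $f$.

Now set $E_f=|q|_{s-1}^2+|y|_{s-2}^2$. The two singular terms in $\dot E_f$ are $\pm2\alpha^{-1/2}\langle Q\cM^{s-2}q,y\rangle$, and they cancel exactly. Hence
\beq
\dot E_f\lesssim(1+\cN_s)^2 .\label{Ef}
\eeq
This energy controls $v$ and $p$, and it controls the lapse through the elliptic equation (\ref{pdef}):
\beq
\|u\|_s+\|v\|_{s-1}+\|p\|_{s-2}\le C(\ell_s)(1+E_f^{1/2}).\label{coerc}
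\eeq

\section{Gravitational waves and uniform existence}\label{sec:exist}

We next bound the metric. There is a difficulty here: the lapse is no smoother than $g$, so the term $D_iD_jN$ in Eq.~(\ref{ev2}) is of top order. We will see that it contributes only a total time derivative.

Let $V_i=g^{kl}(\hn_kg_{li}-\frac12\hn_ig_{kl})$. Up to terms with at most one derivative of $g$, we have $R_{ij}=-\frac12g^{kl}\hn_k\hn_lg_{ij}+\hn_{(i}V_{j)}$. Also, the identity $PK=Q(NK)+\partial_i(\sqrt gN^2Ka^i)$ solves Eq.~(\ref{kh}), modulo constants:
\beq
\alpha v=(\lambda-1)NK+Q^{-1}\partial_i\left\{\sqrt gN^2\left[(\lambda-1)Ka^i+\alpha J^i\right]\right\}.\label{vsol}
\eeq
The non-local term is one derivative smoother than $K$ and $a_i$. Write $\simeq$ for equality up to terms that are $\lesssim1+\cN_s$ in $H^{s-1}$. Eliminating $R$ with Eq.~(\ref{ham}), we find
\begin{align}
&\dot K_{ij}\simeq\tfrac12Ng^{kl}\hn_k\hn_lg_{ij}+N\hn_{(i}(a-V)_{j)}+c_1Ng_{ij}g^{kl}\hn_ka_l,\qquad \dot\Pi\simeq Ng^{kl}\hn_k\hn_l\Phi,\label{p1}\\
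&g^{kl}\hn_kK_{li}\simeq\lambda\partial_iK,\qquad\dot V_i\simeq(2\lambda-1)N\partial_iK,\qquad\alpha\dot a_i\simeq(\lambda-1)N\partial_iK,\label{p2}
\end{align}
where $c_1=(b/\kappa-1+2\alpha)/3$. The first two relations in Eq.~(\ref{p2}) use the momentum constraint, and the third is the gradient of Eq.~(\ref{vsol}).

Let a prime denote $\hn^{s-1}$, with the new indices contracted by $\hat g$ and all others by $g$. Define
\beq
E_g=\int\left(|K'_{ij}|^2+\tfrac14|\hn g'|^2+|\Pi'|^2+|\hn\Phi'|^2\right)\sqrt g\,d^3x .
\eeq
In $\dot E_g$ the wave operators cancel after an integration by parts. We also integrate the other two terms of $\dot K_{ij}$ by parts, and use the first relation in Eq.~(\ref{p2}). Up to terms $\lesssim(1+\cN_s)^2$,
\beq
\dot E_g=-2\int(N\partial K)'\cdot\left[(\lambda+c_1)a-\lambda V\right]'\sqrt g\,d^3x .\label{rem}
\eeq
Put $c_2=(2\lambda-1)/(\lambda-1)$ and $\tilde V=V-c_2\alpha a$, so that $\partial_t\tilde V\simeq0$. The bracket in Eq.~(\ref{rem}) is then $c_3a-\lambda\tilde V$, with $c_3=\lambda+c_1-\lambda c_2\alpha$, while $N\partial K\simeq\alpha\dot a/(\lambda-1)$. Therefore
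\beq
\tilde E_g\equiv E_g+\frac{\alpha}{\lambda-1}\int\left(c_3|a'|^2-2\lambda\,a'\cdot\tilde V'\right)\sqrt g\,d^3x
\qquad{\rm obeys}\qquad\partial_t\tilde E_g\lesssim(1+\cN_s)^2 .\label{Eg}
\eeq
Since $\|\tilde V\|_{s-1}\le C(\ell_s)(1+E_g^{1/2}+\|u\|_s)$, Young's inequality and Eq.~(\ref{coerc}) give $E_g\le2\tilde E_g+C(\ell_s)(1+E_f)$. Combining this with Eqs.~(\ref{Ef}), (\ref{coerc}) and (\ref{Eg}), we arrive at
\beq
\cN_s(t)^2\le C(\ell_s(t))\left[C(\cN_s(0))+\int_0^tC(\cN_{s-1})(1+\cN_s)^2dt'\right].\label{main}
\eeq

Take $s=6$. As long as $\cN_6\le M$, the quantities $\ell_6$, $g$ and $\gamma$ change at rates bounded by $C(M)$; for $\gamma$ this follows from the min-max formula for $\sigma_1$. Choose $M$ so that $M^2$ exceeds twice the right side of Eq.~(\ref{main}), evaluated with $\ell_6(0)+1$, with half the initial lower bounds for $g$ and $\gamma$, and with the integral replaced by $1$. By continuity, none of these bounds is reached before a time $T>0$ that is independent of $\alpha$. For $s\ge7$ we have $\ell_s\le\cN_{s-1}$. Gronwall's inequality and induction on $s$ then bound every $\cN_s$, on any interval where $\cN_6$ is bounded above and $g$ and $\gamma$ are bounded below.

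It remains to produce the solutions. Given these bounds, it suffices to construct smooth solutions for a short time at fixed $\alpha$, since a solution with all norms bounded extends to the end of its interval and can be restarted. We take $\alpha_0$ small enough that $c_s>1$, and adapt the hyperbolic reduction of \cite{NOR}.

Let $H_i$ and ${\cal C}$ be the left minus the right sides of Eqs.~(\ref{mom}) and (\ref{ham}). Introduce a new unknown $Y_i$, equal to $V_i$ initially, with $\dot Y_i=\dot V_i-2NH_i$, where $\dot V_i$ is computed from $\dot g=2NK_{ij}$. Set $Z=Y-V$, and replace $R_{ij}$ by $R_{ij}+D_{(i}Z_{j)}$ in Eq.~(\ref{ev2}). We evolve $K$ by Eq.~(\ref{ray}) and $u$ by Eq.~(\ref{vsol}). Treating $\hn g$, $\partial\Phi$ and $a$ as independent unknowns gives a first order system. Their differences from the actual derivatives obey linear homogeneous ordinary differential equations, and so stay zero.

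The fields $(g,\Phi,u)$ have no principal part. For $X_1=(\hn g,\partial\Phi,a,Y)$ and $X_2=(A,K,\Pi)$ the principal part is off-diagonal,
\beq
\dot X_1=B_1(\partial)X_2,\qquad\dot X_2=B_2(\partial)X_1 .\label{block}
\eeq
The product $B_2B_1$ is triangular, since at principal order
\beq
\ddot K=c_s^2N^2\Delta K,\qquad\ddot\Pi=N^2\Delta\Pi,\qquad\ddot A_{ij}=N^2\Delta A_{ij}+{\rm const}\times N^2[D_iD_jK]^{TF}.
\eeq
As $c_s\ne1$, its symbol at a covector $\zeta\neq0$ is diagonalizable, with positive eigenvalues $N^2|\zeta|^2$ and $c_s^2N^2|\zeta|^2$. The $X_1$ space thus splits as $\ker B_2\oplus{\rm ran}\,B_1$. It follows that the full symbol is diagonalizable, with real eigenvalues $0$, $\pm N|\zeta|$, $\pm c_sN|\zeta|$ of constant multiplicity.

A quasilinear system with such a symbol has a smooth symmetrizer, and hence a unique smooth local solution for smooth data (\cite{Taylor}, Ch.~5). Our system also contains the non-local term of Eq.~(\ref{vsol}) and its gradient. These are smooth maps from $H^r$ to $H^r$ for $r\ge3$, are Lipschitz in $L^2$ on $H^3$-bounded sets, and obey the same Moser bounds as an undifferentiated nonlinearity. The standard construction therefore applies unchanged.

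To see that the constraints propagate, let ${\cal E}_{\mu\nu}=G_{\mu\nu}+\dots=0$ be the covariant metric equation. Its normal components are ${\cal E}_{nn}={\cal C}/2$ and ${\cal E}_{ni}=H_i$. The reduced equations say that
\beq
g^{ij}{\cal E}_{ij}=-{\cal C}/2,\qquad{\cal E}^{TF}_{ij}=-[D_{(i}Z_{j)}]^{TF}.
\eeq
Since the foliation equation and the $\Phi$ equation hold, diffeomorphism invariance gives $\nabla^\mu{\cal E}_{\mu\nu}=0$. Up to terms linear in $({\cal C},H,Z,DZ)$, we get
\beq
\dot{\cal C}=2ND^iH_i,\qquad\dot H_i=-\tfrac12N\Delta Z_i-\tfrac16ND_i(D^jZ_j+{\cal C}),\qquad\dot Z_i=-2NH_i .
\eeq
This again has the form (\ref{block}), with $X_1=({\cal C},DZ)$, $X_2=H$ and $B_2B_1=N^2|\zeta|^2$. It is linear and homogeneous with zero data, so ${\cal C}=H=Z=0$. The existence statement and the uniform bounds in (A) follow.

\section{Convergence and freezing of the scalar}\label{sec:conv}

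We begin with the initial data, using the conformal method \cite{York}. Given a function $k_1$ and a normalized lapse $N=N^0+O(\sa)$, set
\beq
g=\psi^4g^0,\quad A_{ij}=\psi^{-2}(A^0+{\mathbb L}\xi)_{ij},\quad K=K^0+\alpha k_1,\quad\Phi=\Phi^0,\quad\Pi=\psi^{-6}\Pi^0,
\eeq
where ${\mathbb L}$ is the conformal Killing operator of $g^0$. The constraints become
\begin{gather}
{\rm div}\,{\mathbb L}\xi=\tfrac{2\kappa}{3}\alpha\,\psi^6\,\partial k_1,\\
-8\Delta\psi+(R^0-|D\Phi^0|^2)\psi-\left(|A^0+{\mathbb L}\xi|^2+(\Pi^0)^2\right)\psi^{-7}+\left(\tfrac{2\kappa}{3}K^2-2U\right)\psi^5=\alpha\psi^5(2D_ia^i+a_ia^i)_g ,
\end{gather}
with the left sides computed using $g^0$. By Eq.~(\ref{ham}), the linearization of the second equation in $\psi$ at $\alpha=0$, $\psi=1$, $\xi=0$ is $8(-\Delta+W)$. By Eq.~(\ref{conj}), this is invertible whenever $\theta$ is not an eigenvalue of $\cS$, as in (A) and (C).

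For $k_1=0$ we take $\xi=0$. The implicit function theorem and elliptic regularity give $\psi=1+O(\alpha)$ in every Sobolev norm, and hence an admissible family. If $g^0$ has no conformal Killing field, ${\rm div}\,{\mathbb L}$ is invertible too, and any $k_1$ is allowed. Choosing $N=N^0$ and $(\lambda-1)P^0k_1=Q^0v^0-j^0$ then gives $v=v^0+O(\alpha)$ by Eq.~(\ref{kh}), so the family is quiet.

Let us now complete the proof of (A). The fields $w$ and $N$ and their first time derivatives are bounded in every Sobolev norm. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^\infty(\Sigma)$, uniformly on $[0,T]$. By Eqs.~(\ref{pdef}) and (\ref{DK}), the limit $(w^0,N^0)$ is a cuscuton solution, and it has $\sigma_1>\theta$. Eq.~(\ref{conj}) then shows that
\beq
(\Delta^0-W^0)n=f\quad\hbox{modulo constants},\qquad\int n\,d\hat\mu=0
\eeq
has a unique solution $n={\cal G}f$, where ${\cal G}$ gains two derivatives. In particular $N^0$ is a smooth function of $w^0$, so the limit is smooth in time as well.

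To find the rate, let $k=K-\int K\,d\hat\mu$, which is $O(\alpha)$ in every norm. Write $O_r$ for any term bounded in $H^r$ by $C(\cD+\alpha)$. Subtracting the two lapse equations gives $(\Delta^0-W^0)(N-N^0)=\kappa\dot k+O_0$ modulo constants, with $\kappa\dot k=\sa p$. Hence
\beq
N-N^0=\sa\,{\cal G}p+O_2=\dot m+O_2,\qquad m\equiv\kappa\,{\cal G}k,\qquad\|m\|_4\le C\alpha .\label{lapsediff}
\eeq
Thus the $O(\sa)$ part of the lapse is the time derivative of an $O(\alpha)$ displacement of the slices, and we can subtract its effect.

After eliminating $R$ with Eq.~(\ref{ham}), the evolution equations read $\dot w={\mathbb F}(w)N+O(\alpha)$. Here ${\mathbb F}(w)$ is a linear differential operator acting on $N$, of order zero in the $(g,\Phi)$ components and of order at most two in the others. The shifted difference $\tilde w=w-w^0-{\mathbb F}(w^0)m$ obeys
\beq
\partial_t\tilde w=\left[{\mathbb F}(w)-{\mathbb F}(w^0)\right]N+{\mathbb F}(w^0)(N-N^0-\dot m)-\left[\partial_t{\mathbb F}(w^0)\right]m+O(\alpha).
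\eeq
For its metric component $h_{ij}$ and extrinsic curvature component $\eta_{ij}$, this gives
\beq
\dot h_{ij}=2N\eta_{ij}+O_1,\qquad\dot\eta_{ij}=\tfrac12Ng^{kl}\hn_k\hn_lh_{ij}-N\hn_{(i}(V-V^0)_{j)}+O_0 .
\eeq
The matter components obey a wave equation with errors of the same size. We also have $V-V^0=O_0$, and $g^{kl}\hn_k\eta_{li}=O_0$ by Eqs.~(\ref{mom}) and (\ref{DK}). So the term in $V-V^0$ is harmless after one integration by parts, and the energy $\int(|\eta|^2+\frac14|\hn h|^2+|h|^2+\hbox{matter})\sqrt g\,d^3x$ has a time derivative bounded by $C(\cD+\alpha)^2$. Gronwall's inequality yields
\beq
\cD(t)\le C(\cD(0)+\alpha).\label{diff}
\eeq

The same computation with $\alpha=0$ and $m=0$ shows that the cuscuton solution is unique. Eqs.~(\ref{DK}), (\ref{lapsediff}) and (\ref{diff}) give the rates (\ref{rates}), and interpolation gives convergence in $C^\infty(\Sigma)$. This proves (A). Notice that the limit is determined by $w^0$ alone: all memory of the initial sound waves is lost. This is a non-perturbative form of the statement that the cuscuton is non-dynamical.

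We turn to (B). Let $M$ exceed the maximum of $\cN_6$ along the cuscuton solution, and take lower bounds for $g$ and $\gamma$ equal to half of their minima along it. Consider the largest subinterval $[0,T_\alpha]$ of $[0,T]$ on which the Ho\v{r}ava-Lifshitz solution obeys these bounds. There, Eq.~(\ref{main}) bounds every $\cN_s$ independently of $\alpha$, and Eqs.~(\ref{lapsediff}) and (\ref{diff}) hold. We need to show that no sound is generated.

Eliminate $K/\alpha$ from Eq.~(\ref{G1}) using Eq.~(\ref{kh}), and $\dot w$ using the evolution equations. Then $G_1$ is a polynomial of degree two in $v$, with coefficients that depend on $(w,N)$. In each term, at most as many derivatives fall on $v$ as are gained by the inverse operators. Let $G_*$ be its value at $v=v_*$, which depends only on $(w,N)$. The uniform bounds give
\beq
\|G_1-G_*\|_2\le C|q|_2,\qquad\|G_2\|_1\le C|y|_1,\qquad\|G_*\|_1+\|\dot G_*\|_1\le C .
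\eeq
With $\tilde y=y+\sa\,G_*$, Eq.~(\ref{fast}) becomes
\beq
\dot q=\frac{\tilde y}{\sa}+(G_1-G_*),\qquad\partial_t\tilde y=-\frac{\cM q}{\sa}+G_2+\sa\,\dot G_* .
\eeq
Therefore $E_0=|q|_2^2+|\tilde y|_1^2$ obeys $\dot E_0\le C(E_0+\alpha)$. Quiet data have $E_0(0)=O(\alpha)$, because $v=v_*$ on the cuscuton solution. It follows that $\|q\|_2+\|p\|_1=O(\sa)$ on $[0,T_\alpha]$, and Eq.~(\ref{lapsediff}) gives $\|N-N^0\|_2=O(\alpha)$. By interpolation, $\cN_6$, $g$ and $\gamma$ converge uniformly to their cuscuton values. For small $\alpha$ the assumed bounds are thus never reached, so $T_\alpha=T$. This proves (B).

\section{Instability and cosmology}

Let us now consider $\theta>\sigma_1$, with $\theta$ not an eigenvalue of $\cS$. Then $b\cS-\theta$ is still invertible for small $\alpha$, so Eqs.~(\ref{fast})--(\ref{Gbound}) remain valid, but the form (\ref{form}) has a negative direction. In this section a superscript $0$ refers to the cuscuton data at $t=0$. The quotient $\langle Q^0\cM^0f,f\rangle/\langle Q^0f,f\rangle$ is bounded below by G{\aa}rding's inequality, and it attains its minimum because $H^2$ embeds compactly in $H^1$. The minimizer is a smooth function with
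\beq
\cM^0f=-\omega^2f,\qquad\omega>0,\qquad\int N^0f\,d\hat\mu=0 .
\eeq

Take the admissible families of Sec.~\ref{sec:conv} with $k_1=0$ and $N=N^0(1\pm\sa f)$, and define
\beq
z=\langle Q^0f,\;y+\omega q\rangle .
\eeq
By Eqs.~(\ref{pdef}) and (\ref{conj}), $y(0)\to\mp\cM^0f=\pm\omega^2f$ as $\alpha\to0$, while $q(0)$ has a limit that does not depend on the sign. For at least one sign, $z(0)$ therefore tends to some $z_0\ne0$.

Suppose that $\cN_6\le M$ on $[0,\tau\sa]$ along a sequence $\alpha\to0$. On this interval the coefficients of $\cM$ differ from those of $\cM^0$ by $O(\sa)$, and $|z|\le C(M)$ once $\alpha$ is small, with $C(M)$ independent of $\tau$. Eq.~(\ref{fast}) gives
\beq
\dot z=\frac{\omega}{\sa}\,z+O(1),\qquad\hbox{so that}\qquad z(\tau\sa)=e^{\omega\tau}z(0)+O(\sa).
\eeq
This is a contradiction if $\tau$ is chosen with $e^{\omega\tau}|z_0|>C(M)$, which proves (C). The argument works equally well if $f$ is multiplied by an arbitrarily small constant.

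Which cosmologies are on the stable side? Since $\sigma_1>0$, every solution with $\dot K\le0$ is. In vacuum, this includes all solutions on manifolds that carry no metric of positive scalar curvature, such as the 3-torus and closed hyperbolic manifolds \cite{SY,GL}. Indeed, Eq.~(\ref{ham}) reads $R=|A|^2-2(\kappa K^2/3-\Lambda)$, which forces the constant $\kappa K^2/3-\Lambda$ to be non-negative. Then $W\ge0$, and integrating $\Delta N-WN=\theta$ gives $\theta\le0$.

For homogeneous data we have $N=1$ and $\cS=-\Delta$, and Eq.~(\ref{ham}) gives
\beq
\theta=-W=\tfrac12\left(R-3|A|^2-3\Pi^2\right).
\eeq
Flat and open FRW models therefore satisfy $\sigma_1>\theta$. For a round 3-sphere $\sigma_1=R/2$, so $\sigma_1-\theta=3\Pi^2/2$. Closed FRW models thus satisfy it whenever the matter field is rolling, even during a bounce, while the empty closed model sits exactly on the threshold.

The other side is also realized. Take vacuum data on $S^1\times S^2$ with radii $r_1$ and $r_2$, with $A_{ij}=0$ and $\Lambda=r_2^{-2}+\kappa K^2/3$. Then
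\beq
\theta=r_2^{-2},\qquad\sigma_1=\min(r_1^{-2},\,2r_2^{-2}).
\eeq
Statement (A) applies for $r_1<r_2$. Statement (C) applies for $r_1>r_2$, provided $r_1/r_2$ is not an integer. In the latter case the cuscuton lapse equation is uniquely solvable, so its solvability does not detect the instability.

\section{Conclusions}

The equivalence found in \cite{Afshordi} holds at $\alpha=0$, which lies outside the healthy range of Ho\v{r}ava-Lifshitz gravity. We have proved that it extends to the healthy theory as a controlled nonlinear limit. The slices become CMC, the sound waves freeze out, and the geometry approaches a cuscuton solution with an error of order $\alpha$. The diverging sound speed is thus no obstruction to the classical limit. The actual obstruction is spectral, with threshold $\sigma_1=\kappa\,\partial_tK$. Beyond it, the cuscuton approximation is spoiled by a mode that grows faster as $\alpha$ decreases.

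These results concern the classical two-derivative theory on closed slices, with a scalar field as matter. They do not cover the threshold case, open slices, black hole singularities, or the end state of the instability. Nor do they bear on the quantum strong coupling scale, where the higher derivative terms are expected to matter.

\end{document}
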